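# Scattering sections from regular black holes immersed in perfect fluid dark matter: a running-mass Rutherford law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain analytical results for scattering by black holes immersed in perfect fluid dark matter (PFDM). For massless scalar waves, we reduce the full partial-wave series to a Fresnel average of the Coulomb amplitude plus an isotropic term. The relative error is of the order of the momentum transfer times logarithms, uniformly in the angle and in any bounded range of frequencies. The cross section then obeys a Rutherford law with a running mass, which connects the Born and classical regimes. This proves that PFDM enhances the exact wave cross section at all angles at low frequency, and near the forward direction at every frequency. For the Hayward, Bardeen and Ayón-Beato–García black holes we also give a sharp condition under which adding dark matter increases the deflection of all rays and narrows the glory fringes.

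## I. Introduction

The way a black hole (BH) scatters radiation depends on its own parameters and on the matter around it. A common model of such an environment is PFDM [1,2], which adds a term proportional to $(\ln r)/r$ to the metric function. Pedraza, López and Fernández [3], continuing Ref. [4], computed numerically the cross sections of three regular BHs in PFDM, for selected parameters and $M\omega=2$. They found that dark matter increases the cross section and narrows the interference fringes.

The simplest description of scattering uses null geodesics [5]. For the charged BH in PFDM, Huang, Sun and Chen [6] derived the weak deflection angle and showed that the classical forward cross section scales as $\theta^{-4}\ln^2(1/\theta)$. Interference near the backward direction is described by the glory approximation [7]. Its displacement by a Hernquist halo was studied numerically in Ref. [8].

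A complete description requires the partial-wave series. For a Schwarzschild BH it gives the Rutherford formula at low frequency [9], but the PFDM tail is stronger than a Coulomb tail. Reference [6] identified the resulting squared logarithm in the radial phase, and estimated the large-$l$ phase shifts by integrating the classical deflection. For long-range Schrödinger operators, the forward singularity at fixed energy was analysed by Yafaev [10]. We know of no analytical evaluation of the PFDM partial-wave sum, either at fixed frequency or as $\omega\to0$.

Here we evaluate this sum at small momentum transfer, with error bounds uniform in frequency and angle (Theorems 2 and 3). We also prove the narrowing of the glory fringes and find where the underlying monotonicity ends (Theorem 1).

Section II describes the BHs. Section III treats the classical and semi-classical regimes, and Sec. IV treats planar waves. Section V contains the conclusions.

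## II. Regular black holes immersed in perfect fluid dark matter

We consider

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}r,\qquad m=m_0(r)+\frac a2\ln\frac r{|a|}. \tag{1}$$

The dark matter density is $a/(8\pi r^3)$. Comparison with the density given in Ref. [3] shows that $a=-\alpha$, so the negative values of $\alpha$ used there have $a>0$. The mass functions printed in Ref. [3] carry the opposite sign. Our wave results hold for both signs.

The Hayward [11], Bardeen [12] and Ayón-Beato–García (ABG) [13] cores are, respectively,

$$m_0=\frac{Mr^3}{r^3+2M\epsilon^2},\qquad \frac{Mr^3}{(r^2+g^2)^{3/2}},\qquad \frac{Mr^3}{(r^2+Q^2)^{3/2}}-\frac{Q^2r^3}{2(r^2+Q^2)^2}. \tag{2}$$

In Sec. IV we assume only the following:

- The function $f$ has a largest zero $r_h>0$, and this zero is simple.
- The function $m_0$ is analytic on $[r_h,\infty)$ and is a convergent series in $1/r$ at infinity, with $m_0(\infty)=M>0$.

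This covers all nonextremal BHs with the cores (2), and also the Schwarzschild and Reissner–Nordström cores. In estimates we set $M=1$.

## III. Classical and semi-classical scattering cross sections

In this section $a>0$ and the core is one of (2). Define

$$y=\frac{\sqrt f}{r},\qquad H=r-3m+rm',\qquad\text{so that}\quad (y^2)'=-\frac{2H}{r^4}.$$

The photon sphere $r_c$ is the largest zero of $H$, and the critical impact parameter is $b_c=1/y(r_c)$. For $r>r_c$ we can regard $u=1/r$ as a function of $y$. The substitution $y=b^{-1}\sin t$ in the orbit integral gives the deflection angle

$$\Theta(b)=2\int_0^{\pi/2}u'(b^{-1}\sin t)\,dt-\pi,\qquad b>b_c. \tag{3}$$

Let $b(\Theta_0)$ be the largest impact parameter with deflection $\Theta_0>0$. For the three cores, put $r_1=(4M\epsilon^2)^{1/3}$, $\sqrt{5/2}\,|g|$ and $\sqrt{5/2}\,|Q|$, respectively.

**Theorem 1.** *Suppose that $H(r)<0$ for some $r\ge r_1$. If $r_c\ge ea$, then $\partial_a\Theta(b)>0$ for every $b>b_c$. On any interval of $a$ where these conditions hold, $b(\Theta_0)$ increases strictly with $a$ for every $\Theta_0>0$. If $r_c<ea$, a small increase of $a$ lowers $b(\Theta_0)$ for all sufficiently large $\Theta_0$.*

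*Proof.* Direct differentiation gives

$$H=r+\frac a2-\frac{3a}2\ln\frac ra-\frac{3M}{(1+\zeta)^n}+k.$$

Here $(\zeta,n,k)$ equals $(2M\epsilon^2/r^3,\,2,\,0)$ for Hayward, $(g^2/r^2,\,5/2,\,0)$ for Bardeen, and $(Q^2/r^2,\,5/2,\,2r\zeta(1+\zeta)^{-3})$ for ABG.

For $r\ge r_1$ we have $n\zeta\le1$, so

$$(\zeta\partial_\zeta)^2(1+\zeta)^{-n}=n\zeta(n\zeta-1)(1+\zeta)^{-n-2}\le0 .$$

For ABG, write $\chi=\zeta/(1+\zeta)$. Then $k=2r\chi(1-\chi)^2\le8r/27$, and

$$(r\partial_r)^2k=[3(4\chi-1)^2-2]\,k\ge-16r/27 .$$

Thus $H$ is convex in $\ln r$ for $r\ge r_1$ in all three cases. It follows that $r_c>r_1$ is a simple zero and that $H/\ln(r/r_c)$ is nondecreasing for $r>r_c$.

Differentiating $y^2=f/r^2$ with respect to $a$ gives

$$\partial_au\big|_y=\frac{\ln(r/ea)}{2rH},\qquad \partial_ab_c=\frac{b_c^3}{2r_c^3}\ln\frac{r_c}{ea}. \tag{4}$$

If $r_c\ge ea$, the ratio $\ln(r/ea)/\ln(r/r_c)$ is nonincreasing. Hence $\partial_au$ decreases strictly with $r$, that is, it increases strictly with $y$. Equation (3) then gives $\partial_a\Theta>0$. Since $\partial_ab_c\ge0$ and $\Theta\to0$ as $b\to\infty$, the outermost solution of $\Theta=\Theta_0$ moves outward.

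If $r_c<ea$, then $\partial_ab_c<0$. The last claim follows because $b(\Theta_0)\to b_c$ as $\Theta_0\to\infty$. ∎

The extremum of $b_c$ at $r_c=ea$ was found in Ref. [6]. Theorem 1 shows that the same threshold governs all deflection angles together. For the Schwarzschild core, the condition $r_c\ge ea$ reads $a\le3M/(e-1)$.

### A. Semi-classical scattering cross sections

The glory cross section is proportional to $J_0^2(\omega b_g\sin\theta)$, with $b_g=b(\pi)$ [7]. Its minima lie at $\sin\theta=j_{0,n}/(\omega b_g)$, where $j_{0,n}$ are the zeros of $J_0$. When $r_c\ge ea$, Theorem 1 therefore shows that all the fringes narrow as $a$ grows.

Take $\epsilon^2=g^2=Q^2=0.6M^2$, as in Ref. [3]. Then $r_1<2M$, and for all three cores

$$H(2M)\le0.28M-\frac a2\Big(3\ln\frac{2M}a-1\Big).$$

The subtracted term is concave in $a$ and exceeds $0.39M$ at $a=0.1M$ and at $a=0.7M$. So $r_c>2M>ea$, and the fringes narrow throughout $0.1\le a/M\le0.7$.

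## IV. Planar wave scattering

A massless scalar mode $r^{-1}\phi(r)Y_{lm}e^{-i\omega t}$ satisfies

$$\frac{d^2\phi}{dr_*^2}+(\omega^2-V_l)\phi=0,\qquad V_l=f\Big(\frac{l(l+1)}{r^2}+\frac{f'}r\Big),\qquad dr_*=\frac{dr}f .$$

We take $\phi\sim e^{-i\omega r_*}$ at the horizon and $\phi\sim B_1e^{-i\omega r_*}+B_2e^{i\omega r_*}$ at infinity. Then $S_l=(-1)^{l+1}B_2/B_1$ has $|S_l|\le1$, and

$$\frac{d\sigma}{d\Omega}=|G|^2,\qquad G(\theta)=\frac1{2i\omega}\sum_{l\ge0}(2l+1)(S_l-1)P_l(\cos\theta). \tag{5}$$

The series is understood as a distribution on the sphere, restricted to $\theta>0$. This is the value computed by the series reduction [14] used in Ref. [3]. The term $-1$ does not contribute for $\theta>0$.

Fix any $\omega_0>0$, and let $0<\omega\le\omega_0$ and $0<\theta\le\pi$. Put

$$s=\sin\frac\theta2,\quad q=2\omega s,\quad L=\ln\frac{2e\omega_0}q,\quad \kappa=a\omega,\quad \mu=M+\frac a2\Big(\frac12-\ln(|a|q)\Big).$$

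Here $q$ is the momentum transfer. Constants depend only on the BH and on $\omega_0$. The letter $\beta$ denotes a fixed exponent, which may grow from line to line.

We need the Coulomb $S$-matrix and a Fresnel average:

$$S^{\rm C}_l(\eta)=\frac{\Gamma(l+1-i\eta)}{\Gamma(l+1+i\eta)},\qquad \langle h\rangle_\xi=\frac1{\sqrt{i\pi\kappa}}\int_{\mathcal C}e^{it^2/\kappa}h(\xi+t)\,dt. \tag{6}$$

On $\mathcal C$, $\operatorname{Re}t$ runs over the real line and $\operatorname{Im}t=\operatorname{sgn}(\kappa\operatorname{Re}t)\min(|\operatorname{Re}t|,\frac14)$. The integral converges absolutely for polynomially bounded $h$. For $a=0$ we set $\mu=M$ and $\langle h\rangle_\xi=h(\xi)$.

**Theorem 2.** *Uniformly in $\omega$ and $\theta$,*

$$s^4\frac{d\sigma}{d\Omega}=\Big|\mathcal A+\frac{as^2}4\Big|^2+O(qL^\beta),\qquad \mathcal A=\frac1{2\omega}\big\langle\eta\,S_0^{\rm C}(\eta)\big\rangle_{2\omega\mu}. \tag{7}$$

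Let $\psi$ be the digamma function, and let $D(\eta)=\frac12[\psi(1+i\eta)+\psi(1-i\eta)]$.

**Theorem 3.** *Let $a\ne0$. For sufficiently small $q$, the equation*

$$\mathcal M=\mu+\frac a2D(2\omega\mathcal M) \tag{8}$$

*has a unique real solution. As $q\to0$, uniformly in $\omega$ and $\theta$,*

$$\frac{d\sigma}{d\Omega}=\frac{(\mathcal M+as^2/4)^2}{s^4\,[1-a\omega D'(2\omega\mathcal M)]}\,\big(1+O(L^{-3})\big). \tag{9}$$

### A. Phase shifts

Write $\lambda=l+\frac12$, $\psi_l=\psi(l+1)$ and $\nabla E_l=E_{l+1}-E_l$. Define

$$A=M+\frac a2\Big(\frac12-\ln(2|a|\omega)\Big),\qquad T_l=\exp(-4i\omega A\psi_l-i\kappa\psi_l^2),\qquad L_\lambda=\ln\frac{2e\omega_0\lambda}\omega .$$

**Lemma.** *There is a real $\varphi(\omega)$ such that, for all $l\ge0$ and $k=0,1,2$,*

$$S_l=e^{i\varphi}\Big(T_l+\frac{ia\omega}2\delta_{l0}+E_l\Big),\qquad|\nabla^kE_l|\le C\omega^2L_\lambda^\beta\,\lambda^{-1-k}. \tag{10}$$

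*Proof.* When $l$ is bounded and $\omega$ is bounded away from zero, the estimate follows from $|S_l|\le1$. We may therefore assume that $l$ is large, or that $l$ is bounded and $\omega$ is small. In both cases $\omega/\lambda$ is as small as we wish. For bounded $l$, only $k=0$ needs proof.

**Step 1: normal form.** Put $\Delta=r^2f$ and $dx=dr/\sqrt\Delta$, normalized so that $\varrho=e^x$ satisfies $\varrho/r\to1$. With $z=\omega\varrho$ and $w=\Delta^{1/4}\phi/r$, the radial equation becomes

$$w_{xx}=(\lambda^2-z^2+V)w,\qquad V=W-\omega^2\Big(\frac{r^2}f-\varrho^2\Big),\qquad W=\frac{\Delta''}4-\frac{\Delta'^2}{16\Delta}-\frac14 .$$

These functions are analytic for $\operatorname{Re}x\ge x_0$, $|\operatorname{Im}x|\le2$, when $x_0$ is large. Let $\ell=\operatorname{Re}x$. Then

$$r=\varrho+m+\frac a2+O(\ell^2/|\varrho|),\qquad \frac{r^2}f=\varrho^2+(4m+a)\varrho+O(\ell^2).$$

The terms of order $1/r$ cancel in $W$, so $W=O(\ell^2|\varrho|^{-2})$. Hence

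$$V=V_1+O\big(\ell^2(\omega^2+|\varrho|^{-2})\big),\qquad V_1=-\omega z\,(4A+2a\ln2z). \tag{11}$$

Let $J=J_\lambda(z)$, $p=J_x/J$ and $u=w_x/w-p$. Then

$$u_x+2pu+u^2=V. \tag{12}$$

**Step 2: contours.** Let $x_1$ be the real point where $z=\lambda/100$. The contour $\Gamma_\pm$ runs along the real segment $[x_0,x_1]$, then along $x_1+(1\pm i)t$ for $0\le t\le\pi/2$, and then horizontally to $\infty\pm i\pi/2$.

Put $N=\lambda+|z|$. If $x'$ precedes $x$ on a contour, then

$$\Big|\frac{J(x')}{J(x)}\Big|^2\le C\exp\Big(-c\int_{x'}^xN\,|dx|\Big), \tag{13}$$

with $C$ and $c>0$ independent of $x_0$. On the real segment, $\operatorname{Re}p\ge0.8\lambda$. For large $\lambda$ both statements remain true, on the same contours, for complex order $\nu$ with $|\nu-\lambda|\le\lambda/10$.

To see this, note that $p_x+p^2=\nu^2-z^2$. For $\nu=\lambda$ this gives $\sqrt{\lambda^2-z^2}\le p\le\lambda$ on the real segment. On the contours, extended to $x=-\infty$, the root $p_0=\sqrt{\nu^2-z^2}$ obeys $\operatorname{Re}(p_0\,dx)\ge cN|dx|$. The difference $\delta=p-p_0$ vanishes at $-\infty$ and solves $\delta_x+2p_0\delta=O(N)-\delta^2$. For large $\lambda$ it is therefore $O(1)$ by contraction, which proves (13). For bounded $\lambda$, (13) follows from the small- and large-argument forms of $J_\lambda$, which has no zero on the contours.

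Define $\mathcal Gh=J^{-2}\int_{x_0}^xJ^2h\,dx'$. For $l\ge1$, these bounds show that

$$|h|\le\ell^n|\varrho|^j\quad\Longrightarrow\quad|\mathcal Gh|\le C\ell^n|\varrho|^j/N\qquad(0\le n\le2,\ -2\le j\le1). \tag{14}$$

The case $j=-2$ uses $2\operatorname{Re}p\ge1.6\lambda>2$ on the real segment.

The Liouville–Green forms $e^{\pm i\omega r_*}$ remain valid along both horizontal rays [15]. Thus $B_1$ is the limit of $\phi e^{i\omega r_*}$ on $\Gamma_+$, and $B_2$ is the limit of $\phi e^{-i\omega r_*}$ on $\Gamma_-$. On $\Gamma_\pm$ we also have $J\sim(2\pi z)^{-1/2}e^{\mp i(z-(l+1)\pi/2)}$. Consequently,

$$S_l=\lim\,C_*\exp\mathcal I[u],\qquad\mathcal I[u]=\Big(\int_{\Gamma_-}-\int_{\Gamma_+}\Big)u\,dx. \tag{15}$$

Here both integrals are cut at a common value of $\operatorname{Re}x$ that tends to infinity. The factor $C_*$ depends on this value but not on $l$. The real segment cancels in $\mathcal I$.

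**Step 3: an auxiliary solution.** Let $l\ge1$, and let $\tilde u$ solve (12) with $\tilde u(x_0)=0$. Denote the corresponding solution and $S$-matrix by $\tilde w$ and $\tilde S_l$. Then $\tilde u=\mathcal G(V-\tilde u^2)$. The weight

$$\Psi=\big(\omega^2|\varrho|\ell+\ell^2|\varrho|^{-2}\big)/N$$

satisfies $|V|\le CN\Psi$ and $\Psi/N\le C\ell/|\varrho|$. We fix $x_0$ large. By (14), the equation for $\tilde u$ is then a contraction on a ball $|\tilde u|\le C\Psi$, and $|\tilde u|/N$ is small.

Let $u_1=J^{-2}\int_{-\infty}^xJ^2V_1\,dx'$. The remainder $v=\tilde u-u_1$ is

$$v=\mathcal G(V-V_1-\tilde u^2)-u_1(x_0)J(x_0)^2/J^2 .$$

We have $\Psi^2\le C\ell^2(\omega^2+|\varrho|^{-2})$ and $u_1(x_0)=O(\omega^2/\lambda)$. Beyond $x_1$ we also have $|\varrho|^{-1}\le C\omega$. Equations (11) and (14) therefore give $|v|\le C\omega^2\ell^2/N$ beyond $x_1$, so

$$|\mathcal I[v]|\le C\omega^2L_\lambda^2/\lambda. \tag{16}$$

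For large $\lambda$, $\mathcal I[v]$ is analytic in the order $\nu$, with the same bound on the disc of Step 2. By Cauchy's estimate, each $\lambda$-derivative gains a factor $1/\lambda$.

It remains to compute $\mathcal I[u_1]$, which we do for all $l\ge0$. First replace $V_1$ by $z(2z)^\tau$, with $-1<\tau<0$. On $\Gamma_\pm$, the Wronskian relation gives

$$J^{-2}=\pm\frac\pi{2i}\,\partial_x\frac{H^{(1,2)}_\lambda}J. \tag{17}$$

Integrate by parts and rotate both contours back to the real axis. The Weber–Schafheitlin integral [16, Eq. 10.22.57] then yields

$$\mathcal I[u_1]=-i\pi\int_0^\infty J_\lambda^2\,(2z)^\tau dz=-i\pi\,\frac{4^\tau\,\Gamma(-\tau)}{\Gamma(\frac{1-\tau}2)^2}\,\frac{\Gamma(l+1+\tau/2)}{\Gamma(l+1-\tau/2)} .$$

Near $\tau=0$ this equals

$$i\Big[\frac1\tau+\psi_l+\tau\Big(\frac{\psi_l^2}2+\text{const}\Big)+O(\tau^2)\Big].$$

On the rays, $u_1=z(2z)^\tau/(2|z|)+O(|z|^{\operatorname{Re}\tau-1})$, and the first term does not depend on $l$. Hence the difference of $\mathcal I[u_1]$ between two values of $l$ converges and is analytic for $|\tau|<1$.

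The actual $V_1$ is a combination of $z(2z)^\tau$ and its $\tau$-derivative at $\tau=0$. For it we obtain $\mathcal I[u_1]=-4i\omega A\psi_l-i\kappa\psi_l^2$, up to a term independent of $l$. By (15),

$$\tilde S_l=e^{i\varphi}\,T_l\,e^{\mathcal I[v]} .$$

The constant $\varphi$ is real, because $|\tilde S_l|=|T_l|=1$ and $\mathcal I[v]\to0$ as $l\to\infty$. Since $|\partial_\lambda^kT_l|\le CL_\lambda^k\lambda^{-k}$, Eq. (16) proves (10) for $\tilde S_l$ with $l\ge1$.

**Step 4: the horizon.** The physical solution carries nonzero flux, so it has no real zero. We claim that

$$\operatorname{Re}(w_x/w)\ge-\lambda/2\quad\text{at }x_0. \tag{18}$$

Suppose first that $l$ is bounded and $\omega$ is small. Frobenius theory at the simple zero $r_h$ shows that the logarithmic derivative of $R=\phi/r$ differs by $O(\omega)$ from that of the regular static solution. The latter is nonnegative, because $(\Delta R')'=l(l+1)R$. This gives (18).

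Now let $l$ be large. There is a fixed $r_2>r_h$ such that $V_l$ increases on $[r_h,r_2]$ and $V_l\ge cl^2$ on $[r_2,r(x_0)]$. Let a dot denote $d/dr_*$, and put $Z=e^{i\omega r_*}\phi$ and $Y=\operatorname{Re}(\dot Z/Z)$. The radial equation gives

$$\frac d{dr_*}|\dot Z|^2=V_l\,\frac d{dr_*}|Z|^2,\qquad\dot Y\ge V_l-\omega^2-Y^2 .$$

By the first relation, $|\dot Z|^2-V_l|Z|^2$ decreases from zero up to the turning point $V_l=\omega^2$. There we have $|\dot Z|\le\omega|Z|$.

Suppose that $Y<0$ from the turning point to $x_0$. Then $|\dot Z|^2-\omega^2|Z|^2$ decreases on that interval, so $|Y|\le\omega$. But then $\dot Y\ge cl^2-2\omega^2$ on $[r_2,r(x_0)]$, which is impossible for large $l$. So $Y$ becomes nonnegative, and the second relation keeps it so. Therefore $\operatorname{Re}(w_x/w)\ge-1$ at $x_0$, and (18) follows.

For $l\ge1$, put $d=u(x_0)$. Reduction of order gives

$$\frac{S_l}{\tilde S_l}=\frac{1+dK_-}{1+dK_+},\qquad K_\pm=\int_{\Gamma_\pm}\frac{\tilde w(x_0)^2}{\tilde w^2}\,dx .$$

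On the real segment, $0.9\lambda\le\tilde w_x/\tilde w\le1.1\lambda$. Beyond it, (13) holds for $\tilde w$ with a smaller $c$. Thus $K_\pm$ share a real contribution, which lies between $1/(3\lambda)$ and $1/(1.8\lambda)$. Their remaining parts are $O\big(\lambda^{-1}(C\omega/\lambda)^{1.8\lambda}\big)$.

By (18), $\operatorname{Re}d\ge-1.5\lambda$. Hence $\operatorname{Re}(d+1/K_+)\ge0.2\lambda$, and $d/(d+1/K_+)$ is bounded. Since $1.8\lambda>2$,

$$\frac{S_l}{\tilde S_l}-1=\frac d{d+1/K_+}\,\frac{K_--K_+}{K_+}=O\big((C\omega/\lambda)^{1.8\lambda}\big)=O(\omega^2e^{-\lambda}).$$

This proves (10) for $l\ge1$.

**Step 5: the monopole.** For $l=0$ we have $J^2=2\sin^2z/(\pi z)$. The static solution $w=\Delta^{1/4}$ gives

$$u_s=\frac{\Delta'}{4\sqrt\Delta}-\frac12=-\frac a{4\varrho}+O(\ell^2\varrho^{-2}),\qquad\partial_xu_s+u_s+u_s^2=W .$$

On the real segment, set $u_2=u_sz^2/\sin^2z$. Then $\partial_xu_2+2pu_2=(W-u_s^2)z^2/\sin^2z$. Using (11), (12) and $u_1=O(\omega z\ell)$, we find that $v=u-u_1-u_2$ obeys

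$$v_x+(2p+2u_1+2u_2+v)\,v=O(\omega^2\ell^2).$$

The Frobenius argument of Step 4 gives $v(x_0)=O(\omega)$. The integral of $|u_1|+|u_2|$ over the segment is bounded. As long as $\int|v|\,dx\le1$, an integrating factor therefore gives $|v|\le C(\omega/\varrho+\omega^2\ell^2)$. This bound makes $\int|v|\,dx=O(\omega)$, so it holds on the whole segment.

At $x_1$ we thus have

$$u=u_1+u_h+O(\omega^2\ell^2),\qquad u_h=-\frac{a\omega}{2\pi}J^{-2} .$$

Beyond $x_1$, the function $u_h$ solves $\partial_xu_h+2pu_h=0$, and $|V-V_1|+|u_1+u_h|^2\le C\omega^2\ell^2$. A contraction based on (13), started at $x_1$, gives $|u-u_1-u_h|\le C\omega^2\ell^2/N$.

By (17), $\mathcal I[J^{-2}]=-i\pi$, so $\mathcal I[u_h]=ia\omega/2$. Therefore

$$S_0=e^{i\varphi}T_0\exp\big(ia\omega/2+O(\omega^2L_\lambda^2)\big).$$

Since $T_0=1+O(\omega L_\lambda)$, this is (10) for $l=0$. ∎

### B. Summation of the series

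*Proof of Theorem 2.* We first bound the contribution of any sequence $E_l$ that satisfies the estimates (10). One step of the series reduction [14] gives

$$2s^2\sum_l(2l+1)E_lP_l=\sum_ld_lP_l,\qquad d_l=l\nabla E_{l-1}-(l+1)\nabla E_l .$$

Here $|d_l|\le C\omega^2L_\lambda^\beta\lambda^{-2}$, and $\sum d_l=0$ by telescoping. We may thus replace $P_l$ by $P_l-1$, which is bounded in modulus by $\min(2,\lambda^2s^2)$. Splitting the sum at $\lambda=1/s$, we get

$$\sum_l(2l+1)E_lP_l=O(\omega^2L^\beta/s). \tag{19}$$

Next we use two properties of the average (6). The Gaussian integral gives

$$T_l=\langle e^{-2i\eta\psi_l}\rangle_{\eta_0},\qquad\eta_0=2\omega A=O(\omega L).$$

Also, suppose that $h$ is analytic and $|h^{(2k)}(\xi+t)|\le B(1+|t|)^\beta$ for $|\operatorname{Im}t|\le1/4$. Taylor's formula then gives

$$\langle h\rangle_\xi=\sum_{n<k}\frac{(i\kappa/4)^n}{n!}h^{(2n)}(\xi)+O(B|\kappa|^k). \tag{20}$$

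Write $e^{-2i\eta\psi_l}-S_l^{\rm C}(\eta)=\eta^3X_l(\eta)$. The product formula for $\Gamma$ gives

$$S_l^{\rm C}=e^{-2i\eta\psi_l}\exp\Big[-2i\sum_{n>l}\Big(\frac\eta n-\arctan\frac\eta n\Big)\Big].$$

For $|\operatorname{Im}\eta|\le1/3$ we have $|e^{-2i\eta\psi_l}|\le C\lambda^{2/3}$, and

$$|\nabla^kX_l|\le C(1+|\eta|)^\beta\lambda^{-4/3-k},\qquad k=0,1,2 .$$

For $\lambda\ge C(1+|\eta|)^2$ this holds because the sum over $n$ has $k$-th differences $O(|\eta|^3\lambda^{-2-k})$. For smaller $\lambda$ it follows from Stirling's bound $|S_l^{\rm C}|\le C(\lambda+|\eta|)^{2/3}$ and the analyticity of $X_l$ at $\eta=0$.

Apply (20), with two terms, to $h=\eta^3\nabla^kX_l$, bounding its derivatives by Cauchy's estimate. The two terms and the remainder carry the factors $\eta_0^3$, $\kappa\eta_0$ and $\kappa^2$. Hence $T_l-\langle S_l^{\rm C}\rangle_{\eta_0}$ satisfies the estimates (10), with $L_\lambda$ as there, and (19) applies to it.

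For $\theta>0$, the Coulomb series is

$$\sum_l(2l+1)S_l^{\rm C}(\eta)P_l(\cos\theta)=i\eta\,S_0^{\rm C}(\eta)\,s^{2i\eta-2}.$$

This is an ordinary Legendre expansion for $\operatorname{Im}\eta<0$, and it extends to the strip by analyticity. The polynomial bound on $S_l^{\rm C}$ lets us exchange the average with the sum in the sense of distributions. The Lemma now gives

$$e^{-i\varphi}G=\frac{\langle\eta S_0^{\rm C}s^{2i\eta}\rangle_{\eta_0}}{2\omega s^2}+\frac a4+O(\omega L^\beta/s).$$

Completing the square moves the centre of the average to $\eta_0-\kappa\ln s=2\omega\mu$. It also produces a real phase $\vartheta=(\eta_0+2\omega\mu)\ln s=O(\omega L^2)$. Replacing $a/4$ by $e^{i\vartheta}a/4$ changes only the error term, so

$$G=e^{i(\varphi+\vartheta)}\Big[\frac{\mathcal A}{s^2}+\frac a4+O(\omega L^\beta/s)\Big].$$

Finally, $\mathcal A=O(L^\beta)$ by (20), and (7) follows. ∎

### C. The running mass

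Let $\gamma$ be Euler's constant. Since $\eta S_0^{\rm C}=\eta+2i\gamma\eta^2+O(\eta^3)$, Eq. (20) with two terms gives

$$\mathcal A=\mu-\frac{\gamma a}2+O(\omega L^\beta). \tag{21}$$

*Proof of Theorem 3.* For $|\operatorname{Im}\eta|\le1/3$ we have

$$D(\eta)=\ln(1+|\eta|)+O(1),\qquad|D^{(j)}(\eta)|\le C(1+|\eta|)^{-j}\quad(j\ge1).$$

So (8) has a real solution, and every solution satisfies $\mathcal M=aL/2+O(\ln L)$. In this range the right side of (8) has derivative $O(1/L)$, which proves uniqueness.

Put $\eta_*=2\omega\mathcal M$, $\Lambda=1+|\eta_*|$ and $D_j=D^{(j)}(\eta_*)$. The small parameter is

$$\varepsilon=|\kappa/\eta_*|=|a/2\mathcal M|=O(1/L).$$

Because $(\ln S_0^{\rm C})'=-2iD$, we can write

$$S_0^{\rm C}(\eta_*+t)=S_0^{\rm C}(\eta_*)\,e^{-2iD_0t}\,U(t),\qquad U=\exp\Big(-2i\int_0^t[D(\eta_*+t')-D_0]\,dt'\Big).$$

By (8), the linear phase moves the centre of the average exactly to $\eta_*$. Thus $2\omega|\mathcal A|=|\langle(\eta_*+t)U(t)\rangle_0|$.

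In the strip, $|D(\eta_*+t)-D_0|$ is bounded both by $C+\ln(1+|t|)$ and by $C(1+|t|)^2/\Lambda$. The first bound, together with the reality of $D$ on the real axis, makes $U$ polynomially bounded, uniformly in $\eta_*$. The second bound and the estimates for $D^{(j)}$ then give $|U^{(n)}|\le C\Lambda^{-n/2}(1+|t|)^\beta$ for $n\le6$.

At $t=0$ we have $U'=0$, $U''=-2iD_1$, $U'''=-2iD_2$ and $U^{(4)}=-12D_1^2-2iD_3$. Equation (20) with three terms gives

$$\frac{\langle(\eta_*+t)U\rangle_0}{\eta_*}=1+\frac{\kappa D_1}2+\frac{3\kappa^2D_1^2}8+i\kappa^2\Big(\frac{D_3}{16}+\frac{D_2}{4\eta_*}\Big)+O(\varepsilon^3).$$

The explicit imaginary term is $O(\varepsilon^2)$, so it changes the modulus only at order $\varepsilon^4$. Hence

$$|\mathcal A|^2=\frac{\mathcal M^2}{1-\kappa D_1}\big(1+O(L^{-3})\big).$$

If $\omega\ge\sqrt q$, then $s^2\le q/4$. The term $as^2/4$ is then negligible, and (7) gives (9).

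If $\omega<\sqrt q$, then (21) and $D(0)=-\gamma$ give $\mathcal A=\mathcal M+O(\sqrt q\,L^\beta)$, while $\kappa D_1=O(\sqrt q)$. Again (7) gives (9). ∎

### D. Limits and comparison

**Low frequency.** Equations (7) and (21) give, at every fixed angle,

$$\frac{d\sigma}{d\Omega}=\left[\frac{M+\frac a2\left(\frac12-\gamma-\ln\big(2|a|\omega\sin\frac\theta2\big)\right)}{\sin^2\frac\theta2}+\frac a4\right]^2+O\big(\omega|\ln\omega|^\beta\big). \tag{22}$$

For $a=0$ this is the Rutherford formula [9]. For $a\neq0$ the cross section has no finite low-frequency limit, and grows as $\ln^2\omega$. The isotropic term $a/4$ comes from the monopole and is missed by large-$l$ estimates.

**Fixed frequency.** As $\theta\to0$ we have $|\eta_*|\to\infty$. We may then use $D=\ln|\eta|+O(\eta^{-2})$ and $D'=1/\eta+O(\eta^{-3})$. Equation (9) becomes

$$\frac{d\sigma}{d\Omega}=\frac{4a^2}{\theta^4}\,\frac{\Xi^3}{\Xi-1}\Big[1+O\Big(\ln^{-3}\frac1\theta\Big)\Big],\qquad\Xi-\ln\Xi=\frac{2M}a+\frac12+\ln\frac1\theta, \tag{23}$$

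where $\Xi$ is the large root.

The leading factor is exactly $b\,|db/d\theta|/\theta$ for the weak deflection $\theta=|4M+a+2a\ln(b/2|a|)|/b$ of Ref. [6]. So the classical law also holds for the exact wave cross section at every frequency, including $M\omega=2$, up to an absolute error $o(\theta^{-4})$. The root $\Xi$ contains a term $\ln\ln(1/\theta)$ that is absent from (22). Equation (8) describes the crossover between the two regimes.

**Enhancement.** For $a\ne0$, Theorem 3 gives

$$s^4\frac{d\sigma}{d\Omega}=\frac{a^2L^2}4\Big[1+O\Big(\frac{\ln L}L\Big)\Big].$$

For $a=0$, Theorem 2 gives $s^4d\sigma/d\Omega\to M^2$. Take two BHs with $|a_2|>|a_1|$. There is then a $q_0>0$ such that the second has the larger cross section whenever $\omega\le\omega_0$ and $2\omega\sin(\theta/2)<q_0$. This includes all angles when $\omega<q_0/2$.

**Independence of the core.** The function $\mathcal A$ involves only $M$ and $a$. Hayward, Bardeen and ABG BHs with equal $M$ and $a$ therefore have cross sections whose ratio is $1+O(qL^\beta)$ as $q\to0$.

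## V. Conclusions

We have evaluated the scalar partial-wave series of a BH in PFDM at small momentum transfer, with controlled errors. The amplitude is a Fresnel average of the Coulomb amplitude plus an isotropic term, Eq. (7). It reduces to the running-mass law (9), whose limits are the low-frequency formula (22) and the forward formula (23). In this regime the enhancement observed numerically in Ref. [3] holds for every nonextremal BH in the class of Sec. II.

In the geodesic regime, under the core condition of Theorem 1, dark matter moves the outermost impact parameter outward for every deflection angle precisely when $r_c\ge ea$. This proves the narrowing of the glory fringes for the cores of Ref. [3] throughout $0.1\le a/M\le0.7$.

We do not prove a pointwise increase of the differential cross section at large angles and $M\omega\sim1$, where the fringes shift with $a$. The constants in our error bounds are not explicit. As in Refs. [3,6], the halo is assumed to extend to infinity.

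## References

[1] V. V. Kiselev, arXiv:gr-qc/0303031 (2003).

[2] M.-H. Li and K.-C. Yang, Phys. Rev. D **86**, 123015 (2012).

[3] O. Pedraza, L. A. López and I. Fernández, *Scattering sections from regular black holes immersed in perfect fluid dark matter*, arXiv:2601.22299 (2026).

[4] L. O. Téllez Tovar, O. Pedraza, L. A. López and R. Arceo, *Quasi-normal modes and absorption section from regular black holes immersed in perfect fluid dark matter*, preprint (2025).

[5] P. A. Collins, R. Delbourgo and R. M. Williams, J. Phys. A **6**, 161 (1973).

[6] H. Huang, X. Sun and J. Chen, *Logarithmic scattering in perfect fluid dark matter black hole spacetimes*, arXiv:2605.19912 (2026).

[7] R. A. Matzner, C. DeWitt-Morette, B. Nelson and T.-R. Zhang, Phys. Rev. D **31**, 1869 (1985).

[8] S.-Q. Hu and F. Piazza, *Scalar wave scattering by black holes embedded in dark matter halos*, arXiv:2609.01391 (2026).

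[9] R. A. Matzner, J. Math. Phys. **9**, 163 (1968).

[10] D. Yafaev, Commun. Math. Phys. **191**, 183 (1998).

[11] S. A. Hayward, Phys. Rev. Lett. **96**, 031103 (2006).

[12] J. M. Bardeen, in *Proceedings of GR5* (Tbilisi, 1968), p. 174.

[13] E. Ayón-Beato and A. García, Phys. Rev. Lett. **80**, 5056 (1998).

[14] D. R. Yennie, D. G. Ravenhall and R. N. Wilson, Phys. Rev. **95**, 500 (1954).

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.

[16] *NIST Digital Library of Mathematical Functions*, Chaps. 5 and 10.
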